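\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{murai}{Murai's Lower Bound Theorem}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Zs}{Z^{\mathrm{sym}}}

\title{A lower bound theorem for centrally symmetric pseudomanifolds with given first Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ be a centrally symmetric normal pseudomanifold of dimension $d-1\geq 3$, and let $b$ and $b'$ be the first mod $2$ Betti numbers of $\Delta$ and of its antipodal quotient. We prove that
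$g_2(\Delta)\geq \binom{d+1}{2}b+\big(\binom d2-d\big)(2b'-b-1)$
and characterize the cases of equality. The bound is attained for all possible values of $b$ and $b'$. For $b=0$ this is the centrally symmetric Lower Bound Theorem. The general case answers a question of Klee, Nevo, Novik, and Zheng.
\end{abstract}

\section{Introduction}

For a $(d-1)$-dimensional simplicial complex with $f_0$ vertices and $f_1$ edges, let $g_2:=f_1-df_0+\binom{d+1}{2}$. This paper determines how small $g_2$ can be for a \emph{centrally symmetric} (or \emph{cs}) normal pseudomanifold with prescribed first Betti numbers, and identifies all minimizers. Our pseudomanifolds are connected, and $\beta_i$ denotes the unreduced $i$-th Betti number over $\F_2$. The model for our result is the following theorem \cite[Thm.~5.3]{Murai}; see also \cite[Sections 2.1 and 3]{MN}.

\begin{murai}
Let $\Delta$ be a normal pseudomanifold of dimension $d-1\geq 3$. Then $g_2(\Delta)\geq\binom{d+1}{2}\beta_1(\Delta)$. Equality holds if and only if $\Delta$ is obtained from disjoint boundaries of $d$-simplices by connected sums and handle additions.
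\end{murai}

This sharpens the classical bound $g_2\geq0$ of Walkup \cite{Walkup}, Barnette \cite{Barnette}, Kalai \cite{Kalai}, Fogelsanger \cite{Fogelsanger}, and Tay \cite{Tay}. The inequality was conjectured for manifolds by Kalai, and was first proved for orientable manifolds by Novik and Swartz \cite{NS}.

Central symmetry improves the bound $g_2\geq 0$ in a different way. Stanley \cite{Stanley} showed that cs simplicial $d$-polytopes satisfy $g_2\geq\binom d2-d$. Klee, Nevo, Novik, and Zheng \cite{KNNZ} proved that for $d\geq4$ equality holds exactly for the polytopes obtained from the cross-polytope $\C^*_d$ by symmetric stacking, and they conjectured both statements for cs normal pseudomanifolds. The inequality in their conjecture was proved by Cruickshank, Jackson, and Tanigawa \cite{CJT}, and the equality case was recently settled by Shi and Wang \cite{SW}.

The question of whether the cs bound has a refinement involving the first Betti number was raised in \cite[Remark 8.2]{KNNZ}. The two improvements cannot simply be added: the cs triangulation of $\mathbb S^1\times\mathbb S^{d-2}$ from \cite{KN} has $g_2=\binom{d+1}{2}$. It turns out that the answer also involves the quotient $\Delta/\alpha$ of $\Delta$ by its involution $\alpha$. Define
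\[
c(\Delta):=2\beta_1(\Delta/\alpha)-\beta_1(\Delta)-1.
\]
This number is nonnegative, and it equals $1$ when $\beta_1(\Delta)=0$ (Lemma \ref{lem:c}). Let $\W_d$ be the class of connected cs complexes that can be built as follows. Start with a disjoint union of copies of $\partial\C^*_d$ and of antipodal pairs of boundaries of $d$-simplices. Then perform connected sums and handle additions in antipodal pairs. (Section \ref{sec:gluing} gives the details.)

\begin{theorem}\label{thm:main}
Let $\Delta$ be a cs normal pseudomanifold of dimension $d-1\geq3$. Then
\begin{equation}\label{eq:main}
g_2(\Delta)\geq\binom{d+1}{2}\beta_1(\Delta)+\left(\binom d2-d\right)c(\Delta).
\end{equation}
Equality holds if and only if $\Delta\in\W_d$, and in that case exactly $c(\Delta)$ cross-polytopes are used to build $\Delta$.
\end{theorem}

Every possible pair $(\beta_1(\Delta),\beta_1(\Delta/\alpha))$ occurs in $\W_d$ (Proposition \ref{prop:sharp}), so \eqref{eq:main} is the best bound in terms of these two numbers. The following consequence does not mention the quotient.

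\begin{corollary}\label{cor:even}
Let $\Delta$ be a cs normal pseudomanifold of dimension $d-1\geq3$, and let $b$ be its first Betti number over $\F_2$ or over $\Q$. If $b$ is even, then
\[
g_2(\Delta)\geq\binom{d+1}{2}b+\binom d2-d.
\]
Equality holds if and only if $\Delta$ is a member of $\W_d$ built with exactly one cross-polytope.
\end{corollary}

When $b=0$ the pieces of such a complex are glued along a tree, so it is a symmetrically stacked cross-polytope. Thus we recover the main theorems of \cite{KNNZ} and \cite{SW}, and the inequality of \cite{CJT} for normal pseudomanifolds. Our proof uses none of these results. It uses Murai's theorem only for the case of equality.

As in \cite{SWZ,KNNZ,CJT}, the inequality comes from counting symmetric infinitesimal motions. We depart from those papers in two ways. First, our motions are twisted by a $1$-cocycle, which brings in the Betti numbers. Second, we work in characteristic two, where the cross-polytope becomes flexible. We show that cross-polytopes are the only source of flexibility, and that equality in \eqref{eq:main} with $c(\Delta)>0$ forces a flex. The flex then tells us where to cut $\Delta$. The idea of combining a quadratic identity in characteristic two with linear independence over the subfield of squares is due to Papadakis and Petrotou \cite{PP}; see also \cite{APP,KX}. Proposition \ref{prop:signs} is an elementary instance of it for non-generic coordinates.

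Section \ref{sec:prelim} collects background on pseudomanifolds and infinitesimal motions, and Section \ref{sec:twisted} introduces and counts twisted motions. In Section \ref{sec:proof} we derive Theorem \ref{thm:main} from a rigidity statement, Theorem \ref{thm:key}. The proof of that statement occupies Sections \ref{sec:signs}, \ref{sec:cross}, and \ref{sec:complete}. Section \ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pseudomanifolds and central symmetry}

Throughout, $d\geq4$. We write $\st(\sigma)$ and $\lk(\sigma)$ for the star and the link of a face $\sigma$ of $\Delta$, and we abbreviate $\sigma\cup\{v\}$ to $\sigma\cup v$. The simplex on a set $B$ is $\overline B$, its boundary is $\partial\overline B$, and $*$ denotes the join. In a pure $(d-1)$-dimensional complex, a \emph{ridge} is a face of size $d-1$. A \emph{missing facet} is a non-face of size $d$ all of whose proper subsets are faces.

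A pure $(d-1)$-dimensional complex is a \emph{normal pseudomanifold} if every ridge lies in exactly two facets, and every face of size at most $d-2$, including the empty face, has a connected link. In particular, the link of a face of size $d-2$ is a cycle. A \emph{walk in $\st(\sigma)$} is a sequence of facets containing $\sigma$ in which consecutive facets meet in a ridge; the walk \emph{crosses} these ridges. In a normal pseudomanifold any two facets containing $\sigma$ are joined by a walk in $\st(\sigma)$, see \cite[Lemma 2.1]{BD}. We call a disjoint union of $(d-1)$-dimensional normal pseudomanifolds a \emph{normal complex}.

A complex $\Delta$ is \emph{cs} if it comes with a simplicial involution $\alpha$, written $\sigma\mapsto-\sigma$, that fixes no nonempty face. Thus $\{v,-v\}$ is never an edge. The quotient $\Delta/\alpha$ is a cell complex with one cell for each antipodal pair of nonempty faces. In characteristic two its cochains are the $\alpha$-invariant cochains of $\Delta$.

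\subsection{Connected sums and handle additions}\label{sec:gluing}

Let $F^0$ and $F^1$ be disjoint facets of a normal complex. Let $\phi:F^0\to F^1$ be a bijection such that $v$ and $\phi(v)$ are non-adjacent and have no common neighbor, for each $v\in F^0$. To \emph{glue} along $\phi$ means to identify each $v$ with $\phi(v)$ and to delete the resulting facet. This is a connected sum if $F^0$ and $F^1$ lie in different components, and a handle addition otherwise.

In a cs complex, a \emph{symmetric gluing} consists of gluing along $\phi$ and then along $\alpha\phi\alpha$. We require that the four facets $\pm F^0,\pm F^1$ be pairwise disjoint, that both gluings be permitted, and that the result be cs. The members of $\W_d$ are the connected complexes obtained by symmetric gluings from a cs complex each of whose components is an $\alpha$-invariant copy of $\partial\C_d^*$ or the boundary of a $d$-simplex.

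Put $\varepsilon:=\beta_1-\beta_0$. For a cs normal complex $\Delta$, define
\begin{align*}
c(\Delta)&:=2\varepsilon(\Delta/\alpha)-\varepsilon(\Delta),\\
\ex(\Delta)&:=f_1-df_0-\binom{d+1}{2}\varepsilon(\Delta)-\left(\binom d2-d\right)c(\Delta).
\end{align*}
Both quantities are additive over disjoint unions of cs complexes. If $\Delta$ is connected, then $c(\Delta)$ is as in the introduction, and the \emph{excess} $\ex(\Delta)$ is the left side of \eqref{eq:main} minus the right side. If $\Delta$ consists of two components $\Delta_0$ and $-\Delta_0$, then
\begin{equation}\label{eq:pair}
c(\Delta)=0\qquad\text{and}\qquad \ex(\Delta)=2\left(g_2(\Delta_0)-\binom{d+1}{2}\beta_1(\Delta_0)\right).
\end{equation}

\begin{lemma}\label{lem:glue}
A symmetric gluing changes neither $c$ nor $\ex$.
\end{lemma}

\begin{proof}
A gluing removes $d$ vertices and $\binom d2$ edges, so it raises $f_1-df_0$ by $\binom{d+1}{2}$. It also raises $\varepsilon$ by one. Indeed, identifying two disjoint simplices amounts up to homotopy to attaching an arc, and deleting a cell of dimension $d-1\geq3$ affects neither $\beta_0$ nor $\beta_1$. A symmetric gluing performs two such operations on $\Delta$ and one on $\Delta/\alpha$.
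\end{proof}

Call a missing facet $F$ \emph{two-sided} if the facets meeting $F$ can be colored $0$ and $1$ with the following property: for each ridge $\rho$ meeting $F$, the two facets containing $\rho$ have different colors exactly when $\rho\subset F$. A gluing always produces a two-sided missing facet, since we may color each facet according to which of $F^0,F^1$ it met. The next lemma is a version of the usual inverse operation, cf.~\cite{Walkup,BD}.

\begin{lemma}\label{lem:cut}
If a cs normal complex $\Delta$ has a two-sided missing facet $F$, then $\Delta$ is obtained by a symmetric gluing from a cs normal complex with fewer missing facets.
\end{lemma}

\begin{proof}
Introduce two copies $v^0,v^1$ of each $v\in F$. In every facet of color $i$, replace each $v\in F$ with $v^i$. Then add the facets $F^i=\{v^i:v\in F\}$ for $i=0,1$, and call the result $\Delta'$. Every ridge of $\Delta'$ lies in exactly two facets.

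If a face $\sigma\not\subset F$ meets $F$, then a walk in $\st(\sigma)$ never changes color. Hence every face $\sigma\not\subset F$ has exactly one copy in $\Delta'$, and the walks in its star survive. A nonempty face $\sigma\subset F$ has two copies. From any facet of color $i$ containing such a $\sigma$, we can walk in $\st(\sigma)$, without changing color, to a facet whose copy shares a ridge with $F^i$. So $\Delta'$ is a normal complex. No edge joins $F^0$ to $F^1$, and $v^0,v^1$ have no common neighbor because edges not contained in $F$ have only one copy. Thus $\Delta$ is obtained from $\Delta'$ by a gluing.

Let $G'$ be a missing facet of $\Delta'$, and let $G$ be its image in $\Delta$. Since no edge joins $F^0$ to $F^1$, we have $G\neq F$. So at least two ridges in $G$ are not contained in $F$, and $G'$ is the union of their unique copies. It follows that $G$ determines $G'$. It also follows that $G$ is not a facet of $\Delta$, as its copy would be $G'$. Hence $\Delta'$ has fewer missing facets than $\Delta$.

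Finally, $-F$ is disjoint from $F$, and it remains a two-sided missing facet of $\Delta'$ with the coloring transported by $\alpha$. Cut along it in the same way. The resulting complex is cs with $-(v^i):=(-v)^i$.
\end{proof}

\subsection{Infinitesimal motions in characteristic two}

Let $\Delta$ be a cs normal pseudomanifold of dimension $d-1$, and let $V^+$ contain one vertex from each antipodal pair. To each $v\in V^+$ assign a vector $p_v$ whose $d+1$ coordinates are independent indeterminates. Let $K$ be the field of rational functions over $\F_2$ in all these indeterminates. Denote the standard basis of $K^{d+1}$ by $e_1,\dots,e_{d+1}$, and let $A$ be the linear involution that swaps $e_d$ with $e_{d+1}$ and fixes the other $e_i$. With
\[
o:=e_d+e_{d+1}\qquad\text{and}\qquad\eta(x):=x_d+x_{d+1},
\]
we have $Ax=x+\eta(x)o$ and $\eta(o)=0$. Set $p_{-v}:=Ap_v$. Then every vertex $v$ satisfies
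\begin{equation}\label{eq:antipode}
p_{-v}=p_v+\eta_v\,o,\qquad\text{where }\eta_v:=\eta(p_v)=\eta_{-v}\neq0.
\end{equation}
One should think of the $p_v$ as homogeneous coordinates of a cs framework with center $o$.

Square brackets denote determinants of size $d+1$, and a vertex or a set of vertices inside the brackets stands for the corresponding vectors $p_v$. By \eqref{eq:antipode}, a bracket containing $o$ does not change when a vertex is replaced with its antipode. If $B\subseteq V^+$ has size $d$, then $[B,o]$ becomes a generic $d\times d$ determinant after a linear change of variables. So the polynomials $[B,o]$ are irreducible and pairwise distinct. In particular, $o$ and any $d$ vectors $p_v$ from distinct antipodal pairs form a basis. We will also use that if $\rho\subset V^+$ has size $d-1$ and $u,v\in V^+\setminus\rho$ are distinct, then
\begin{equation}\label{eq:generic}
\eta_u\,[\rho,v,o]\neq\eta_v\,[\rho,u,o].
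\end{equation}
Indeed, specializing $p_v$ to $p_w$ with $w\in\rho$ kills the left side but not the right.

Let $\Lambda$ be the space of alternating bilinear forms on $K^{d+1}$. It has dimension $\binom{d+1}2$, and its elements are symmetric because the characteristic is two. A \emph{motion} of a subcomplex $\Sigma\subseteq\Delta$ is a family of linear functionals $n_v$ on $K^{d+1}$, one for each vertex of $\Sigma$, such that $n_v(p_v)=0$ for all vertices and $n_u(p_v)=n_v(p_u)$ for all edges $\{u,v\}$ of $\Sigma$. It is \emph{trivial} if there is an $M\in\Lambda$ with $n_v=M(p_v,\cdot)$ for all $v$. This is the projective form of the usual notion of an infinitesimal motion.

If $F\in\Sigma$ is a facet of $\Delta$, then there is a unique $M_F\in\Lambda$ with $n_v=M_F(p_v,\cdot)$ for all $v\in F$. To see this, extend the $d$ independent vectors $p_v$, $v\in F$, to a basis. If two such facets $F,F'$ meet in a ridge $\rho$, then the vectors $p_v$, $v\in\rho$, lie in the radical of $M_F+M_{F'}$. Hence
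\begin{equation}\label{eq:bend}
M_F+M_{F'}=\omega(\rho)\,[\rho,\,\cdot\,,\,\cdot\,]
\end{equation}
for a unique $\omega(\rho)\in K$. We say that $\rho$ is \emph{bent} if $\omega(\rho)\neq0$. Adding a trivial motion does not change $\omega$.

\section{Twisted motions of centrally symmetric complexes}\label{sec:twisted}

In this section $\Delta$ is a cs normal pseudomanifold of dimension $d-1$. We first express $c(\Delta)$ as a dimension. Let $Z$ be the space of $1$-cocycles of $\Delta$ with values in $K$, let $\Zs$ be the subspace of $\alpha$-invariant cocycles, and let $\T:=\{\xi+\alpha\xi:\xi\in Z\}\subseteq\Zs$.

\begin{lemma}\label{lem:c}
The space $\T$ contains the coboundary of every $\alpha$-invariant $0$-cochain, and $\dim\Zs/\T=c(\Delta)$. Consequently, $0\leq c(\Delta)\leq\beta_1(\Delta)+1$, and $c(\Delta)+\beta_1(\Delta)$ is odd.
\end{lemma}

\begin{proof}
Every invariant $0$-cochain has the form $g+\alpha g$, which gives the first claim. Next,
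\[
\dim Z=f_0+\varepsilon(\Delta),\qquad \dim\Zs=f_0/2+\varepsilon(\Delta/\alpha),\qquad \dim\T=\dim Z-\dim\Zs.
\]
Hence $\dim\Zs/\T=2\dim\Zs-\dim Z=c(\Delta)$. By the first claim $c(\Delta)\leq\beta_1(\Delta/\alpha)$, and the rest follows from the definition of $c(\Delta)$.
\end{proof}

A \emph{twisted motion} of $\Delta$ is a pair $(z,m)$, where $z=(z_{uv})$ is a $1$-cocycle with values in $\Lambda$ and $m=(m_v)$ is a family of linear functionals such that $m_v(p_v)=0$ for every vertex and
\begin{equation}\label{eq:twisted}
m_u(p_v)+m_v(p_u)=z_{uv}(p_u,p_v)\qquad\text{for every edge }\{u,v\}.
\end{equation}
On a simply connected subcomplex $\Sigma$ we can write $z_{uv}=L_u+L_v$ with $L_v\in\Lambda$. Then
\begin{equation}\label{eq:induced}
n_v:=m_v+L_v(p_v,\cdot)
\end{equation}
is a motion of $\Sigma$, which we call an \emph{induced motion}. It is unique up to adding a trivial motion. So a twisted motion determines $\omega(\rho)$ for every ridge $\rho$, and this number can be computed on any simply connected subcomplex containing $\st(\rho)$.

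A twisted motion is \emph{symmetric} if $z_{-u,-v}=z_{uv}(A\,\cdot,A\,\cdot)$ for all edges and $m_{-v}=m_v\circ A$ for all vertices. In that case
\[
\zeta_{uv}:=z_{uv}(e_d,e_{d+1})
\]
defines a cocycle $\zeta\in\Zs$. Let $\M$ be the space of symmetric twisted motions, and let $\M_0$ be the subspace of those with no bent ridge.

\begin{lemma}\label{lem:unbent}
We have $\dim\M_0\leq\binom{d+1}{2}f_0/2$, and every element of $\M_0$ has $\zeta\in\T$.
\end{lemma}

\begin{proof}
Let $(z,m)\in\M_0$, and let $v$ be a vertex. On $\st(v)$ take $L_u=z_{uv}$, with $z_{vv}=0$. By \eqref{eq:bend}, all facets containing $v$ have the same form $M_F$; call it $M_v$. Thus
\[
m_u+z_{uv}(p_u,\cdot)=M_v(p_u,\cdot)\qquad\text{for all vertices $u$ of }\st(v).
\]
In particular $m_v=M_v(p_v,\cdot)$. If a facet $F$ contains the edge $\{v,w\}$, then the cocycle condition gives $(M_v+M_w)(p_u,\cdot)=z_{vw}(p_u,\cdot)$ for all $u\in F$, so $z_{vw}=M_v+M_w$. Hence the forms $M_v$ determine $(z,m)$. By their uniqueness, $M_{-v}=M_v(A\,\cdot,A\,\cdot)$, which gives the dimension bound. It also shows that $\zeta$ is the coboundary of the invariant cochain $v\mapsto M_v(e_d,e_{d+1})$, so $\zeta\in\T$.
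\end{proof}

\begin{lemma}\label{lem:count}
We have $\dim\M\geq\binom{d+1}{2}f_0/2+c(\Delta)-\ex(\Delta)/2$.
\end{lemma}

\begin{proof}
The involution $A$ fixes $k:=\binom{d-1}{2}+1=\binom d2-d+2$ of the unordered pairs $\{e_i,e_j\}$, and it splits the remaining pairs into $d-1$ orbits of size two. So the cocycles $z$ that satisfy the symmetry condition form a space of dimension $k\dim\Zs+(d-1)\dim Z$. Since $2\dim\Zs=\dim Z+c(\Delta)$, this equals
\[
\frac12\binom{d+1}{2}\big(f_0+\varepsilon(\Delta)\big)+\frac k2\,c(\Delta).
\]
The functionals $m_v$ contribute $d$ more unknowns for each antipodal pair of vertices. Antipodal edges give the same equation \eqref{eq:twisted}. Therefore
\begin{align*}
2\dim\M&\geq\binom{d+1}{2}\big(f_0+\varepsilon(\Delta)\big)+k\,c(\Delta)+df_0-f_1\\
&=\binom{d+1}{2}f_0+2c(\Delta)-\ex(\Delta).\qedhere
\end{align*}
\end{proof}

\section{Proof of the main result}\label{sec:proof}

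What we still need is a description of the twisted motions that do bend a ridge. We state it now and prove it in Sections \ref{sec:signs}--\ref{sec:complete}.

\begin{theorem}\label{thm:key}
Let $\Delta$ be a cs normal pseudomanifold of dimension $d-1\geq3$, and let $(z,m)$ be a symmetric twisted motion of $\Delta$ with at least one bent ridge. Then
\begin{enumerate}
\item $\zeta\notin\T$;
\item $\Delta$ contains the $(d-2)$-skeleton of a cross-polytope whose vertices form $d$ antipodal pairs of $\Delta$; and
\item if $\zeta$ is congruent modulo $\T$ to a cocycle with values in $\F_2$, then either $\Delta=\partial\C^*_d$ or $\Delta$ has a two-sided missing facet.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:ineq}
Let $\Delta$ be a cs normal pseudomanifold of dimension $d-1\geq3$. Then $\ex(\Delta)\geq0$. If $\ex(\Delta)=0$ and $c(\Delta)>0$, then either $\Delta=\partial\C_d^*$ or $\Delta$ has a two-sided missing facet.
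\end{proposition}

\begin{proof}
Consider the linear map $\M\to\Zs/\T$ that sends $(z,m)$ to the class of $\zeta$. Its kernel is $\M_0$ by Lemma \ref{lem:unbent} and Theorem \ref{thm:key}(1). By Lemmas \ref{lem:unbent} and \ref{lem:count}, its rank is at least $c(\Delta)-\ex(\Delta)/2$. Its target has dimension $c(\Delta)$, so $\ex(\Delta)\geq0$.

If $\ex(\Delta)=0$, the map is surjective. The space $\Zs$ is spanned by cocycles with values in $\F_2$, so when $c(\Delta)>0$ one of them lies outside $\T$. A preimage of its class is not in $\M_0$, and Theorem \ref{thm:key}(3) applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is contained in Proposition \ref{prop:ineq}. The complex $\partial\C^*_d$ has $\ex=0$ and $c=1$, while an antipodal pair of simplex boundaries has $\ex=c=0$. By Lemma \ref{lem:glue}, every $\Delta\in\W_d$ therefore attains equality, and $c(\Delta)$ is the number of cross-polytopes used.

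For the converse we show that every cs normal complex $\Delta$ with $\ex(\Delta)=0$, connected or not, is obtained by symmetric gluings from invariant copies of $\partial\C^*_d$ and boundaries of $d$-simplices. We use induction on the number of missing facets.

Every invariant component of $\Delta$ has nonnegative excess by Proposition \ref{prop:ineq}. So does every pair of components exchanged by $\alpha$, by \eqref{eq:pair} and Murai's theorem. Hence all these excesses vanish. We may assume that some component $\Delta_0$ is neither an invariant copy of $\partial\C_d^*$ nor the boundary of a simplex.

We claim that $\Delta_0$ has a two-sided missing facet. If $\Delta_0$ is invariant and $c(\Delta_0)>0$, this is Proposition \ref{prop:ineq}. In all other cases $g_2(\Delta_0)=\binom{d+1}{2}\beta_1(\Delta_0)$. By Murai's theorem $\Delta_0$ is then obtained from boundaries of simplices by at least one gluing, and the last gluing produces the required missing facet.

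By Lemmas \ref{lem:cut} and \ref{lem:glue}, $\Delta$ is a symmetric gluing of a cs normal complex with zero excess and fewer missing facets. This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:even}]
If $b=\beta_1(\Delta)$, then $c(\Delta)$ is odd and positive by Lemma \ref{lem:c}, and Theorem \ref{thm:main} applies. Otherwise $\beta_1(\Delta)\geq b+1$ by the universal coefficient theorem, and \eqref{eq:main} gives a strict inequality. This second case does not occur in $\W_d$, whose members have free fundamental groups.
\end{proof}

It remains to check that the restrictions in Lemma \ref{lem:c} are the only ones.

\begin{proposition}\label{prop:sharp}
Let $d\geq 4$, and let $b,c\geq0$ be integers such that $c\leq b+1$ and $b+c$ is odd. Then $\W_d$ contains a manifold $\Delta$ with $\beta_1(\Delta)=b$ and $c(\Delta)=c$.
\end{proposition}

\begin{proof}
Repeated symmetric stacking produces, in any prescribed components, facets $F^0,F^1$ such that $\pm F^0,\pm F^1$ are pairwise at graph distance at least three. A symmetric gluing along such facets is permitted, and it raises $\varepsilon(\Delta)$ by two. If $c\geq1$, start with $c$ copies of $\partial\C_d^*$ and perform $(b+c-1)/2\geq c-1$ such gluings, using the first $c-1$ to connect the components. If $c=0$, start with an antipodal pair of simplex boundaries and perform $(b+1)/2$ such gluings, using the first to connect the two components.
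\end{proof}

\section{The symmetry of bent ridges}\label{sec:signs}

In this section and the next two, $\Delta$ and $(z,m)$ are as in Theorem \ref{thm:key}. We set $\omega(\rho):=0$ when $\rho$ is not a ridge. Our first step shows that $\omega$ does not change when a \emph{single} vertex of a ridge is replaced with its antipode.

\begin{proposition}\label{prop:signs}
If $\tau$ is a face of size $d-2$ and $w$ is a vertex of $\lk(\tau)$, then $\omega(\tau\cup w)=\omega(\tau\cup -w)$.
\end{proposition}

\begin{proof}
Write $\tau=\sigma\cup v_0$ with $|\sigma|=d-3\geq1$, and let $S:=\lk(\sigma)$. Every edge of $S$ lies in exactly two triangles of $S$.

The vectors $p_s$, $s\in\sigma$, together with $e_1,e_2,e_3,o$ form a basis. For $v\notin\sigma\cup-\sigma$ write
\[
p_v\equiv r_v\,(e_3+x_ve_1+y_ve_2+h_vo)\pmod{\operatorname{span}\{p_s:s\in\sigma\}}.
\]
By \eqref{eq:antipode}, the elements $r_v,x_v,y_v$ are the same for $v$ and $-v$, while $h_{-v}=h_v+\eta_v/r_v$.

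For each $v\in V^+$ outside $\sigma\cup-\sigma$, we may replace the standard coordinates of $p_v$, as generators of $K$, with its coordinates in the new basis. Fix $s\in\sigma$. Since $\eta(p_s)\neq0$, we may then replace the coefficient of $p_s$ with $\eta_v$. Finally, we may replace $r_v,\,r_vx_v,\,r_vy_v,\,r_vh_v,\,\eta_v$ with $r_v,\,x_v,\,y_v,\,h_v,\,h_{-v}$. So the elements $x_v,y_v$ (one of each per antipodal pair) and $h_v$ (one per vertex) belong to an algebraically independent generating set of $K$. In particular, distinct squarefree monomials in them are linearly independent over the subfield of squares of $K$.

Choose an induced motion $n$ of $\st(\sigma)$. After adding a trivial motion, we may assume that $n_s=0$ for all $s\in\sigma$. For a triangle $T$ and a vertex $v$ of $S$, put
\[
X_T:=M_{\sigma\cup T}(e_2,o),\quad Y_T:=M_{\sigma\cup T}(e_1,o),\quad H_T:=M_{\sigma\cup T}(e_1,e_2),\quad t_v:=n_v(o)/r_v.
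\]
Let $\{u,v\}$ be an edge of $S$, contained in the triangles $T$ and $T'$. Write $x_{uv}:=x_u+x_v$, and define $y_{uv},h_{uv},t_{uv}$ in the same way. Set
\[
\gamma_{uv}:=\omega(\sigma\cup\{u,v\})\,r_ur_v\,[\sigma,e_1,e_2,e_3,o].
\]
Then \eqref{eq:bend} gives
\[
X_T+X_{T'}=\gamma_{uv}x_{uv},\qquad Y_T+Y_{T'}=\gamma_{uv}y_{uv},\qquad H_T+H_{T'}=\gamma_{uv}h_{uv}.
\]
Moreover, $t_v=M_{\sigma\cup T}(e_3,o)+x_vY_T+y_vX_T$ and likewise for $u$, so $t_{uv}=x_{uv}Y_T+y_{uv}X_T$. Hence $\gamma_{uv}t_{uv}=X_{T'}Y_T+X_TY_{T'}$, and therefore
\begin{align*}
\gamma_{uv}^2\,x_{uv}y_{uv}h_{uv}&=(X_T+X_{T'})(Y_T+Y_{T'})\,h_{uv}\\
&=(X_TY_T+X_{T'}Y_{T'})\,h_{uv}+(H_T+H_{T'})\,t_{uv}.
\end{align*}
Sum this over all edges of $S$, and group the right side by triangles. Both $h_{uv}$ and $t_{uv}$ sum to zero over the three edges of a triangle, so
\[
\sum_{\{u,v\}\in S}\gamma_{uv}^2\,(x_u+x_v)(y_u+y_v)(h_u+h_v)=0.
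\]
This is a linear combination of squarefree monomials whose coefficients are squares, so every coefficient vanishes. The coefficient of $x_wy_wh_{v_0}$ is $\gamma_{v_0,w}^2+\gamma_{v_0,-w}^2$, where the second term is zero if $\{v_0,-w\}\notin S$. Since $r_w=r_{-w}$, the statement follows.
\end{proof}

Let $\Gamma$ be the pure complex generated by the bent ridges that are contained in $V^+$. For a complex $\Gamma'$ on $V^+$, let $O(\Gamma')$ consist of all sets obtained from faces of $\Gamma'$ by replacing any number of vertices with their antipodes. By Proposition \ref{prop:signs}, $O(\Gamma)$ is a subcomplex of $\Delta$, and its facets are exactly the bent ridges.

\begin{lemma}\label{lem:two}
Every face $\tau\in\Gamma$ of size $d-2$ lies in at least two facets of $\Gamma$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:bend} around the cycle $\lk(\tau)$ gives $\sum_w\omega(\tau\cup w)[\tau,w,\cdot,\cdot]=0$. If $\tau\cup w$ were the only facet of $\Gamma$ containing $\tau$, then only $w$ and $-w$ would contribute. By \eqref{eq:antipode} the sum would be $\omega(\tau\cup w)\,\eta_w[\tau,o,\cdot,\cdot]$, which is nonzero.
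\end{proof}

\section{Finding cross-polytopes in $\Delta$}\label{sec:cross}

Fix a face $\sigma\in\Gamma$ of size $d-3$ and a connected component $G$ of the graph $\lk_\Gamma(\sigma)$. By Lemma \ref{lem:two}, every vertex of $G$ has degree at least two. Let $\Sigma:=O(\overline\sigma*G)$. This $\alpha$-invariant subcomplex of $\Delta$ is the join of the nonempty complex $O(\overline\sigma)$ with the connected graph $O(G)$, so it is simply connected.

Every vertex of $\Sigma\cap\st(\sigma)$ lies in $\sigma$ or is joined to $\sigma$ within this intersection. Thus the intersection is connected, and $\Sigma\cup\st(\sigma)$ is simply connected as well. Fix an induced motion $n$ of $\Sigma\cup\st(\sigma)$, given by forms $L_v$ as in \eqref{eq:induced}. For a vertex $u$ of $\Sigma$, define
\[
\mu_u=\mu_{-u}:=(n_u+n_{-u})/\eta_u.
\]
In view of \eqref{eq:antipode}, this is the velocity that the pair $\pm u$ assigns to the center $o$.

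\begin{lemma}\label{lem:kappa}
The number $\kappa:=\mu_u(o)$ does not depend on $u$. It equals the sum of $\zeta$ along any path from $u$ to $-u$ in $\Sigma$. For every edge $\{u,w\}$ of $\Sigma$,
\begin{equation}\label{eq:mu}
\mu_u(p_w)=n_w(o)\qquad\text{and}\qquad\mu_u(p_u)=n_u(o)+\eta_u\kappa.
\end{equation}
\end{lemma}

\begin{proof}
If $\{u,w\}$ is an edge of $\Sigma$, then so is $\{-u,w\}$. Adding the equations $n_u(p_w)=n_w(p_u)$ and $n_{-u}(p_w)=n_w(p_{-u})$ gives the first identity in \eqref{eq:mu}. Adding that identity for $w$ and for $-w$ gives $\eta_w\mu_u(o)=\eta_w\mu_w(o)$. As $\Sigma$ is connected, $\kappa$ is well defined. Next, $\eta_u\mu_u(p_u)=n_{-u}(p_u)=\eta_un_{-u}(o)$ and $n_{-u}(o)=n_u(o)+\eta_u\kappa$, which gives the second identity.

Since $z$ is symmetric and $\Sigma$ is connected, the form $N:=L_{-u}+L_u(A\,\cdot,A\,\cdot)$ does not depend on the vertex $u$ of $\Sigma$. Replacing $u$ with $-u$ shows that $N(Ax,Ay)=N(x,y)$, that is, $\eta(x)N(o,y)=\eta(y)N(x,o)$. Taking $y=e_d$, we get $N(x,o)=\eta(x)N(e_d,e_{d+1})$. As $m_{-u}(o)=m_u(o)$, it follows that
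\[
\eta_u\kappa=L_u(p_u,o)+L_{-u}(p_{-u},o)=N(p_{-u},o)=\eta_uN(e_d,e_{d+1}).
\]
So $\kappa=(L_u+L_{-u})(e_d,e_{d+1})$, which is the sum of $\zeta$ along a path from $u$ to $-u$.
\end{proof}

For $s\in\sigma$ and a vertex $u$ of $G$, let $R(s,u)$ consist of $\sigma\setminus s$ and the neighbors of $u$ in $G$. Then $|R(s,u)|\geq d-2$. By Lemma \ref{lem:kappa}, the functional $\nu:=\mu_s+\mu_u$ satisfies
\begin{equation}\label{eq:nu}
\nu(o)=0,\quad \nu(p_x)=0\ \text{ for }x\in R(s,u),\quad \nu(p_s)=\eta_s\kappa,\quad \nu(p_u)=\eta_u\kappa.
\end{equation}

\begin{lemma}\label{lem:nonzero}
We have $\kappa\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\kappa=0$. By \eqref{eq:nu}, each $\mu_s+\mu_u$ vanishes on a basis. So all the functionals $\mu_x$ are equal to a single functional $\mu$. It satisfies $\mu(o)=0$ and $\mu(p_x)=n_x(o)$ for all vertices $x$ of $\Sigma$.

Let $\{u,w\}$ be an edge of $G$, put $\tau:=\sigma\cup u$ and $\rho:=\tau\cup w$, and let $F$ be a facet containing $\rho$. We claim that $M_F(o,\cdot)=\mu$. Travel along the cycle $\lk(\tau)$ from $w$, starting with the edge $F\setminus\tau$, and stop at the next vertex $y$ for which $\tau\cup y$ is bent. Then $y$ is a vertex of $\Sigma$, and $y\neq w$ because $\tau\cup-w$ is bent. No bent ridge was crossed on the way, so $n_x=M_F(p_x,\cdot)$ for all $x\in\rho\cup y$.

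If $y=-w$, then $\eta_wM_F(o,\cdot)=n_w+n_{-w}=\eta_w\mu$. Otherwise $o$ and the vectors $p_x$, $x\in\rho\cup y$, form a basis, and $M_F(o,\cdot)$ agrees with $\mu$ on it. This proves the claim.

Applying the claim to both facets containing $\rho$, we obtain $\omega(\rho)[\rho,o,\cdot]=0$ from \eqref{eq:bend}. This is impossible, since $\rho$ is bent.
\end{proof}

\begin{lemma}\label{lem:triangle}
The graph $G$ is a triangle. If $u,v,w$ are its vertices in any order, then each of the two arcs from $w$ to $-w$ in the cycle $\lk(\sigma\cup u)$ contains exactly one of $v,-v$, and
\begin{equation}\label{eq:omega}
\omega(\sigma\cup\{u,v\})\,[\sigma,u,v,w,o]=\eta_w\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a vertex $u$ of $G$ has degree at least three, and let $s\in\sigma$. Then $R(s,u)$ contains a set $\rho$ of size $d-1$. By \eqref{eq:nu} and Lemma \ref{lem:nonzero}, $\nu$ is a nonzero multiple of $[\rho,\cdot,o]$, and $\eta_s[\rho,u,o]=\eta_u[\rho,s,o]$. This contradicts \eqref{eq:generic}. Hence $G$ is a cycle.

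Let $u$ be a vertex of $G$ with neighbors $v$ and $w$, and put $\tau:=\sigma\cup u$. The bent ridges containing $\tau$ are $\tau\cup\pm v$ and $\tau\cup\pm w$. Take an arc of $\lk(\tau)$ from $w$ to $-w$, and let $F$ and $F'$ be the facets corresponding to its first and last edges. Since $M_{F'}(p_w,o)=M_{F'}(p_{-w},o)$,
\[
(M_F+M_{F'})(p_w,o)=n_w(o)+n_{-w}(o)=\eta_w\kappa\neq0.
\]
By \eqref{eq:bend}, the left side equals $j\,\omega(\tau\cup v)[\tau,v,w,o]$, where $j$ is the number of vertices among $v,-v$ that lie on the arc. So $j=1$, and \eqref{eq:omega} holds.

Now let $w'$ be the neighbor of $v$ in $G$ other than $u$. Exchanging the roles of $u$ and $v$ shows that \eqref{eq:omega} also holds with $w'$ in place of $w$. By \eqref{eq:generic} this forces $w'=w$, so $G$ is a triangle.
\end{proof}

Call a set $B\subseteq V^+$ of size $d$ a \emph{block} if $\partial\overline B\subseteq\Gamma$.

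\begin{corollary}\label{cor:block}
Every facet $\rho$ of $\Gamma$ is contained in exactly one block.
\end{corollary}

\begin{proof}
Lemma \ref{lem:triangle} applies to every choice of $\sigma$ and $G$. So for each $u\in\rho$, the face $\rho\setminus u$ lies in exactly one other facet $(\rho\setminus u)\cup w_u$ of $\Gamma$. For distinct $u,v\in\rho$, the edge $\{u,v\}$ lies in a component of $\lk_\Gamma(\rho\setminus\{u,v\})$ that is a triangle, and therefore $w_u=w_v$. Adding this common vertex to $\rho$ gives the unique block containing $\rho$.
\end{proof}

We can now prove the first two parts of Theorem \ref{thm:key}. Let $\xi\in Z$. The sum of $\xi+\alpha\xi$ along a path from $u$ to $-u$ in $\Sigma$ equals the sum of $\xi$ along the closed walk formed by this path and its antipode. It vanishes because $\Sigma$ is simply connected. Thus
\begin{equation}\label{eq:transfer}
\text{every element of $\T$ sums to zero along every path from $u$ to $-u$ in $\Sigma$.}
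\end{equation}
Together with Lemmas \ref{lem:kappa} and \ref{lem:nonzero}, this gives $\zeta\notin\T$, which is part (1). For part (2), take $O(\partial\overline B)$ for any block $B$.

\section{Completing the proof of Theorem \ref{thm:key}}\label{sec:complete}

Assume now that $\zeta$ is congruent modulo $\T$ to a cocycle with values in $\F_2$. By \eqref{eq:transfer} and Lemmas \ref{lem:kappa} and \ref{lem:nonzero}, we have $\kappa=1$ for every choice of $\sigma$ and $G$.

For a block $B$ and $w\in B$, let $H(B,w)$ be the set of facets of $O(\overline{B\setminus w})$. By Corollary \ref{cor:block}, these sets partition the bent ridges. By \eqref{eq:omega} and Proposition \ref{prop:signs}, $\omega$ equals $\eta_w/[B,o]$ on $H(B,w)$. The next lemma says that $H(B,w)$ separates the star of each of its vertices. This needs proof because the links of $\Delta$ may have nontrivial first homology.

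\begin{lemma}\label{lem:even}
Let $B$ be a block, $w\in B$, and $v\in B\cup-B$. Every closed walk in $\st(v)$ crosses $H(B,w)$ an even number of times.
\end{lemma}

\begin{proof}
Fix the walk. For every block $B'$ and every $x\in B'$, let $k(B',x)\in\F_2$ be the parity of the number of crossings of $H(B',x)$. Define the linear functional
\[
\Psi_{B'}:=\sum_{x\in B'}k(B',x)\,\frac{\eta_x\,[B'\setminus x,o,\,\cdot\,]}{[B',o]}.
\]
It satisfies $\Psi_{B'}(p_{\pm x})=k(B',x)\,\eta_x$ for $x\in B'$. Take an induced motion of $\st(v)$ and follow $M_F(o,\cdot)$ along the walk. By \eqref{eq:bend} we obtain $\sum_{B'}\Psi_{B'}=0$.

Each $\Psi_{B'}(e_i)$ is the quotient of a homogeneous polynomial of degree $d$ (possibly zero) by the polynomial $[B',o]$, which also has degree $d$. These denominators are irreducible and pairwise distinct. Since the quotients sum to zero, each denominator divides its numerator. Hence $\Psi_B(e_i)\in\F_2$ for all $i$.

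Write $v=\pm v^+$ with $v^+\in B$. Every ridge crossed by the walk contains $v$, so $k(B,v^+)=0$ and $\Psi_B(p_v)=0$. The coordinates of $p_v$ are linearly independent over $\F_2$, so $\Psi_B=0$. Evaluating at $p_w$ gives $k(B,w)=0$.
\end{proof}

Fix a block $B$. Let $U:=B\cup-B$, and let $C:=O(\overline B)$ be the boundary complex of the cross-polytope on $U$. All ridges of $C$ are ridges of $\Delta$.

\begin{proposition}\label{prop:label}
To each facet $F$ of $\Delta$ that meets $U$ one can assign a facet $\ell(F)$ of $C$ with the following property. Suppose that $F$ and $F'$ share a ridge $\rho$ that meets $U$. If $\rho\notin C$, then $\ell(F)=\ell(F')$. If $\rho\in C$, then $\ell(F)$ and $\ell(F')$ are the two facets of $C$ containing $\rho$.
\end{proposition}

\begin{proof}
Fix $w\in B$. We define $\ell_w(F)\in\{w,-w\}$ as follows. Suppose first that $F$ contains a vertex $v\in U\setminus\{\pm w\}$. Take a walk in $\st(v)$ from $F$ to a facet containing $w$. Set $\ell_w(F):=w$ if the walk crosses $H(B,w)$ an even number of times, and $\ell_w(F):=-w$ otherwise.

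Walks in $\st(\{v,w\})$ never cross $H(B,w)$, so by Lemma \ref{lem:even} the result does not depend on the walk or on its last facet. It does not depend on $v$ either. Indeed, if $F$ contains another vertex $v'\in U\setminus\{\pm w\}$, then $\{v,v',w\}\in\Delta$ because $d\geq4$, and we may use a walk in $\st(\{v,v'\})$.

If such an $F$ contains $w$, then clearly $\ell_w(F)=w$. If it contains $-w$, then $\ell_w(F)=-w$. To see this, choose a set $\tau\ni v$ of size $d-2$ that avoids $\pm w$ and lies in $B$ or in $-B$. By Lemma \ref{lem:triangle} and the symmetry of $\Delta$, an arc from $-w$ to $w$ in $\lk(\tau)$ gives a walk in $\st(v)$ that crosses $H(B,w)$ exactly once. Its first facet can be reached from $F$ within $\st(\{v,-w\})$, hence with no further crossings.

In the remaining case $F\cap U$ is $\{w\}$ or $\{-w\}$, and we let $\ell_w(F)$ be this vertex.

Now put $\ell(F):=\{\ell_w(F):w\in B\}$. This is a facet of $C$ containing $F\cap U$. If $F$ and $F'$ share a ridge $\rho$ that meets $U$, then by construction $\ell_w(F)\neq\ell_w(F')$ exactly when $\rho\in H(B,w)$. The statement follows.
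\end{proof}

If every facet of $C$ is a face of $\Delta$, then $\Delta=C$, because any two facets of $\Delta$ are joined by a walk and every ridge lies in only two facets. Otherwise some facet $F_0$ of $C$ is a missing facet of $\Delta$. Color each facet $F$ meeting $F_0$ according to whether or not $\ell(F)=F_0$. By Proposition \ref{prop:label}, the color changes across a ridge $\rho$ meeting $F_0$ exactly when $\rho\subset F_0$. So $F_0$ is two-sided. This proves part (3) of Theorem \ref{thm:key}, and with it Theorem \ref{thm:main}.

\section{Concluding remarks and open problems}\label{sec:remarks}

\subsection{Complexes without missing facets}

The proof gives a stronger bound when no cross-polytope is present.

\begin{corollary}
Let $\Delta\neq\partial\C_d^*$ be a cs normal pseudomanifold of dimension $d-1\geq3$ with no missing facets. Then
\[
g_2(\Delta)\geq\binom{d+1}{2}\beta_1(\Delta)+\left(\binom d2-d+2\right)c(\Delta).
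\]
\end{corollary}

\begin{proof}
If $\Delta$ contained the skeleton in Theorem \ref{thm:key}(2), it would contain the whole boundary of that cross-polytope, and so would equal it. Hence $\M=\M_0$. Lemmas \ref{lem:unbent} and \ref{lem:count} then give $\ex(\Delta)\geq2c(\Delta)$.
\end{proof}

We do not know the best coefficient of $c(\Delta)$ in this inequality when $c(\Delta)$ is large.

\subsection{Other fields and the fundamental group}

Inequality \eqref{eq:main} can be rewritten as
\[
g_2(\Delta)\geq2d\,\beta_1(\Delta)+\left(\binom d2-d\right)\big(2\beta_1(\Delta/\alpha)-1\big).
\]
Both Betti numbers now have positive coefficients, so the inequality remains true over $\Q$. Our argument does not give it over fields of odd characteristic, since Proposition \ref{prop:signs} depends on characteristic two.

Let $r(X)$ denote the minimum number of generators of $\pi_1(X)$. Murai and Novik \cite{MN} proved that $\beta_1(\Delta)$ can be replaced with $r(\Delta)$ in the inequality of Murai's theorem. This suggests the following strengthening of \eqref{eq:main}, which would cover all fields and which we have not been able to prove.

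\begin{conjecture}
Every cs normal pseudomanifold $\Delta$ of dimension $d-1\geq3$ satisfies
\[
g_2(\Delta)\geq2d\,r(\Delta)+\left(\binom d2-d\right)\big(2r(\Delta/\alpha)-1\big).
\]
\end{conjecture}

\end{document}
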